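\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title{Periodic 2--enumerations of halved alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 05C70, 05E05}

\begin{abstract}
Eisenk\"olbl showed that two weighted enumerations of halved alternating
sign matrices equal $2^{n^2}$ and $3^n5^{\binom n2}$. We prove a product
formula for all free--fermion weights of horizontal period two, with
arbitrary dependence on the row. It is a case of a formula of Tokuyama type
which holds for every period. For doubly periodic weights, the enumeration
of halved matrices is always a product of perfect powers if the horizontal
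period is at most two, and almost never otherwise. We also evaluate the
fortress enumeration for every prescribed boundary, and we show that the
free--fermion hypothesis cannot be dropped.
\end{abstract}
\maketitle

A square matrix with entries $0,1,-1$ is called an alternating sign matrix
if all rows and columns have sum 1 and all their initial segments have sum
0 or 1. We study the first $n$ rows of such matrices. Given positive
integers $k_1<\dots<k_n$, let $\mathcal A(k)$ be the set of matrices
$A=(A_{ij})$ with $n$ rows and entries $0,1,-1$ in which all initial
segments of rows and columns have sum 0 or 1, all rows have sum 1, and the
columns of sum 1 are those numbered $k_1,\dots,k_n$. The columns to the
right of column $k_n$ are zero, and their number will not matter. For
instance,
$$\begin{pmatrix}
0&\phantom{-}0&0&\phantom{-}1&0&0\\
0&\phantom{-}1&0&-1&1&0\\
1&-1&0&\phantom{-}1&0&0
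\end{pmatrix}\in\mathcal A(1,4,5).$$

We call $A$ a \emph{halved alternating sign matrix of order $2n$} if
$k_i\in\{2i-1,2i\}$ for all $i$. These are the matrices of \cite{Eis}, whose
height matrices end with a row $(n,c_1,n,\dots,c_n,n)$. The cases $k_i=2i-1$
and $k_i=2i$ correspond to $c_i=n-1$ and $c_i=n+1$. A position $(i,j)$ is
even or odd according to the parity of $i+j$. We write $N_\pm(A)$ for the
number of entries $\pm1$, and $N_\pm(A,\ev)$, $N_\pm(A,\od)$ for the numbers
of those in even and in odd position.

Proving conjectures of Propp \cite{Propp}, Eisenk\"olbl \cite{Eis} showed that
the halved matrices have total weight $2^{n^2}$ for the weight $2^{N_-(A)}$,
and $3^n5^{\binom n2}$ for the \emph{fortress weight}
$2^{N_-(A,\ev)+N_+(A,\od)}$. She also evaluated the fortress enumeration for
the two boundaries $k=(1,3,\dots,2n-1)$ and $k=(2,4,\dots,2n)$. We extend
these results to all periodic weights and to all boundaries, and we determine
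where the product formulas stop.

Our weights are those of the six--vertex model. An entry 1 in position $(i,j)$
has weight $u_{ij}$, and an entry $-1$ has weight $v_{ij}$. For an entry 0,
form the pair consisting of the sum of the entries to its right and the sum of
the entries above it. The weight of the 0 is
$$1,\quad x_{ij},\quad y_{ij},\quad w_{ij}\qquad\text{if this pair is}\qquad
(0,0),\quad(1,0),\quad(0,1),\quad(1,1),$$
respectively. The weight of a matrix is the product of the weights of its
entries. Let $Z(k)$ be the total weight of $\mathcal A(k)$, let $H_n$ be the
total weight of the halved matrices of order $2n$, and put $H_0=1$. The weights
are \emph{free--fermion weights} if
\begin{equation}\label{ff}
u_{ij}v_{ij}=x_{ij}y_{ij}+w_{ij}\qquad\text{for all }i,j.
\end{equation}
Under the correspondence with perfect matchings of Aztec rectangles
\cite{Ciucu,Eis}, the positive solutions of \eqref{ff} are, up to
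normalisation, the weights induced by arbitrary positive edge weights. Both
weights of \cite{Eis} satisfy \eqref{ff}, with $x_{ij}=y_{ij}=w_{ij}=1$ and
$u_{ij}v_{ij}=2$.

The weights have \emph{horizontal period} $p$ if they are invariant under
$j\mapsto j+p$, and \emph{vertical period} $q$ if they are invariant under
$i\mapsto i+q$. For horizontal period $p$, put
$X_i(s,r)=\prod_{s<j<r}x_{ij}$ and $z_i=x_{i1}\cdots x_{ip}$. Define a column
vector $\alpha_i$, a row vector $\beta_i$ and a lower triangular matrix $B_i$,
all of size $p$, by
\begin{gather*}
\alpha_i(r)=X_i(0,r)\,u_{ir},\qquad \beta_i(s)=v_{is}\,X_i(s,p+1),\\
B_i(r,r)=y_{ir},\qquad B_i(r,s)=v_{is}\,X_i(s,r)\,u_{ir}\quad(s<r).
\end{gather*}
Finally, let
$$M_i(z)=(z-z_i)B_i+\alpha_i\beta_i.$$

\begin{theorem}\label{main}
Consider free--fermion weights of horizontal period $p$, depending on the row
in an arbitrary way. Let $0\le m_1<\dots<m_n$ be integers, let
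$\lambda_j=m_{n+1-j}-(n-j)$, and let $\mathbf t=(t_1,\dots,t_p)$ be a row
vector of indeterminates. Then
\begin{multline}\label{prod}
\sum_{r_1,\dots,r_n=1}^{p}t_{r_1}\cdots t_{r_n}\,
Z(pm_1+r_1,\dots,pm_n+r_n)\\
=s_\lambda(z_1,\dots,z_n)\prod_{i=1}^n
\mathbf t\,M_n(z_i)M_{n-1}(z_i)\cdots M_{i+1}(z_i)\,\alpha_i,
\end{multline}
where $s_\lambda$ is the Schur polynomial.
\end{theorem}

For $p=2$ and $m_i=i-1$, the sum runs over the halved matrices, the Schur
polynomial is 1, and
$$\alpha_i=\begin{pmatrix}u_{i1}\\x_{i1}u_{i2}\end{pmatrix},\qquad
M_i(z)=\begin{pmatrix}zy_{i1}+x_{i2}w_{i1}&u_{i1}v_{i2}\\
zu_{i2}v_{i1}&zy_{i2}+x_{i1}w_{i2}\end{pmatrix}.$$

\begin{remark}
If $x_{ij}=y_{ij}=w_{ij}=1$ and $v_{ij}=2/u_{ij}$, then $A$ has weight
$2^{N_-(A)}\prod u_{ij}^{A_{ij}}$. In this case $z_i=1$ and
$M_i(1)=\alpha_i\beta_i$, so the right--hand side of \eqref{prod} becomes
\begin{equation}\label{simple}
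2^{\binom n2}\Bigl(\sum_{r=1}^pt_ru_{nr}\Bigr)^{n}\,
\prod_{i=1}^{n-1}\Bigl(\sum_{r=1}^p\frac{u_{ir}}{u_{i+1,r}}\Bigr)^{i}
\prod_{1\le i<j\le n}\frac{m_j-m_i}{j-i}.
\end{equation}
For halved matrices this gives $(t_1+t_2)^n2^{n(n-1)}$ with the weight
$2^{N_-(A)}$. With the fortress weight it gives
$$(t_1+2t_2)^n\,5^{\binom n2}\quad(n\text{ odd}),\qquad
(2t_1+t_2)^n\,5^{\binom n2}\quad(n\text{ even}).$$
The three theorems of \cite{Eis} are the cases $\mathbf t=(1,1)$, $(1,0)$ and
$(0,1)$.
\end{remark}

It is natural to ask whether all doubly periodic weights lead to perfect
powers. Let us say that a sequence of positive real numbers \emph{consists of
perfect powers} if there is a finite set of positive real numbers such that
every term is a product of integer powers of them. No condition is placed on
the exponents.

\begin{theorem}\label{powers}
Consider positive free--fermion weights of horizontal period $p$ and vertical
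period $q$.

\textup{(a)} If $p\le2$, then $(H_n)$ consists of perfect powers. More
precisely, for $m\ge0$ and $0\le s<q$,
$$H_{qm+s}=H_s^{1-m}H_{q+s}^{m}\,\Lambda^{\binom m2},\qquad
\Lambda=\prod_{i=1}^q\beta_iM_{i+q-1}(z_i)\cdots M_{i+1}(z_i)\,\alpha_i,$$
where $z_i,\alpha_i,\beta_i,M_i$ are formed with $p=2$.

\textup{(b)} If $p\ge3$, then for every $q$ and almost all choices of the
$4pq$ parameters $u_{ij},x_{ij},y_{ij},w_{ij}$, the sequence $(H_n)$ does not
consist of perfect powers. This holds whenever the parameters are
algebraically independent over $\mathbb Q$.
\end{theorem}

The next theorem gives the fortress enumeration, which is the case $\rho=2$,
for every boundary.

\begin{theorem}\label{oper}
Let $\rho>0$, and give $A$ the weight
$2^{N_-(A)}\rho^{N_+(A,\od)-N_-(A,\od)}$. Let $\varphi(\xi)$ be the Taylor
series at $\xi=0$ of
$$\frac{\rho-\rho^{-1}+\sqrt{(\rho-\rho^{-1})^2+4\cosh^2\xi}}{2\cosh\xi}.$$
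Then, for all $k_1<\dots<k_n$,
$$Z(k)=(\rho+\rho^{-1})^{\binom n2}
\Biggl[\,\prod_{j:\ n+k_j\text{ odd}}
\varphi\Bigl(\frac{\partial}{\partial X_j}\Bigr)
\prod_{1\le i<j\le n}\frac{X_j-X_i}{j-i}\Biggr]_{X=k}.$$
\end{theorem}

\begin{remark}
For $\rho=2$ we have $\varphi(\xi)=2-\frac35\xi^2+\cdots$, so that, for
example, $Z(1,4,5)=\frac{125}8\bigl(2\cdot6+\frac35\cdot4\bigr)=225$. For
$\rho=1$ we have $\varphi=1$ and recover the formula of Mills, Robbins and
Rumsey \cite{MRR}. Expressing such numbers by operators applied to a
Vandermonde product is an idea of Fischer \cite{Fischer}, who did this for the
ordinary enumeration of $\mathcal A(k)$.
\end{remark}

The last two theorems concern the role of \eqref{ff}. Note that the weights
$v_{1j},y_{1j},w_{1j}$ never occur in a matrix.

\begin{theorem}\label{conv}
Consider positive weights of horizontal period $p$. Suppose that for all $n$
and all $1\le r\le p$ the quotient
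$Z(pm_1+r,\dots,pm_n+r)/s_\lambda(z_1,\dots,z_n)$ is independent of
$m_1,\dots,m_n$. Then \eqref{ff} holds at every position with $i\ge2$.
\end{theorem}

\begin{theorem}\label{binom}
Let $a,b,c,d>0$, and let $H_n(t)$ be the enumeration of the halved matrices of
order $2n$ with weight
$$a^{N_+(A,\ev)}\,b^{N_+(A,\od)}\,c^{N_-(A,\ev)}\,d^{N_-(A,\od)}\,
t^{\#\{i:\,k_i=2i\}}.$$
Then $H_n(t)$ is the $n$th power of a linear polynomial for all $n$ if and
only if $ac=bd=2$ or $(a,c)=(b,d)$.
\end{theorem}

\begin{remark}
Halved matrices are, up to transposition and reflection, Kuperberg's U--turn
alternating sign matrices. He proved \cite[Theorem~4]{Kup} that their
enumeration with weight $x^{N_-(A)}t^{\#\{i:\,k_i=2i\}}$ is $(1+t)^n$ times a
polynomial in $x$, as conjectured by Cohn and Propp. This is the case
$(a,c)=(b,d)$ of Theorem~\ref{binom}. Hamel and King \cite{HK} generalised the
evaluation $2^{n^2}$ in another direction, using symplectic characters. These
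two results do not treat the fortress weight, and they are not contained in
Theorem~\ref{main}.
\end{remark}

\begin{remark}
For $p=1$, Theorem~\ref{main} is Tokuyama's formula \cite{Tok} in the form
given by Brubaker, Bump and Friedberg \cite{BBF}; see \cite{BL} for a version
for perfect matchings. The closest results for general $p$ concern the
degenerate case $w_{ij}=0$, in which $Z(k)$ is essentially a loop Schur
function. There, Lam and Pylyavskyy \cite{LP} factorised the staircase case,
and Frieden \cite{Frieden} proved a ratio of alternants which corresponds to
\eqref{bialt} below. Determinant formulas are also known for inhomogeneous
weights that come from solutions of the Yang--Baxter equation
\cite{ABPW,Filali,Motegi}, and special cases of our formulas may be obtainable
from the elliptic ones as limits. Matrix--valued transfer matrices are a
standard tool for periodically weighted Aztec diamonds, see \cite{BD}.
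\end{remark}

We prove the five theorems in the order in which they were stated. The first
four proofs rest on Lemma~\ref{lgv}.

\begin{proof}[Proof of Theorem~\ref{main}]
Place the entries of an $n\times N$ matrix on the crossings of $n$ horizontal
and $N$ vertical lines. Call a horizontal edge \emph{occupied} if the entries
to its right have sum 1, and a vertical edge occupied if the entries above it
have sum 1. At each crossing, the left and upper edges are \emph{incoming}, and
the lower and right edges are \emph{outgoing}. A \emph{configuration} is a set
of occupied edges with equally many incoming and outgoing ones at each
crossing.

The six possibilities at a crossing are the six kinds of entries. An empty
crossing has weight 1 and a full one has weight $w_{ij}$. The pairs
left--lower, left--right, upper--lower and upper--right have weights $u_{ij}$,
$x_{ij}$, $y_{ij}$ and $v_{ij}$. Thus $\mathcal A(k)$ is the set of
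configurations whose occupied boundary edges are all the left ones and the
lower ones in columns $k_1,\dots,k_n$.

Now attach a variable $h_i(j)$ to the edge left of $(i,j)$ and a variable
$g_i(j)$ to the edge below $(i,j)$, and impose the linear relations
\begin{equation}\label{lin}
\begin{aligned}
g_i(j)&=u_{ij}h_i(j)+y_{ij}g_{i-1}(j),\\
h_i(j+1)&=x_{ij}h_i(j)+v_{ij}g_{i-1}(j).
\end{aligned}
\end{equation}
List the incoming boundary edges by going up the left side and then along the
top from left to right. List the outgoing ones by going along the bottom from
left to right and then up the right side. Let $S$ be the matrix which expresses
the outgoing boundary variables in terms of the incoming ones. We need the
following well--known form of the Lindstr\"om--Gessel--Viennot lemma.

\begin{lemma}\label{lgv}
For free--fermion weights, the configurations in which the occupied incoming
and outgoing boundary edges form given sets $I$ and $J$ of equal size have
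total weight $\det S_{J,I}$.
\end{lemma}

To see this, process the crossings row by row from the top, and each row from
left to right. Each step replaces two neighbouring edges (left, upper) of the
current list by (lower, right). So $S$ is a product of matrices, one for each
crossing, which differ from the identity only in a diagonal block
$\left(\begin{smallmatrix}u_{ij}&y_{ij}\\x_{ij}&v_{ij}\end{smallmatrix}\right)$.
A minor of such a matrix vanishes unless its row and column sets agree outside
the block. In that case it is $1$, $u_{ij}$, $x_{ij}$, $y_{ij}$, $v_{ij}$ or
$u_{ij}v_{ij}-x_{ij}y_{ij}=w_{ij}$, which is the weight of the corresponding
crossing. The lemma follows from the Cauchy--Binet formula.

From now on let $g_0=0$. A solution of \eqref{lin} is then determined by its
initial vector $(h_1(1),\dots,h_n(1))$. Let $f_s(j)$ be the value of $g_n(j)$
when the initial vector is the $s$th unit vector $e_s$. By Lemma~\ref{lgv},
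\begin{equation}\label{det}
Z(k)=\det\bigl(f_{n+1-i}(k_j)\bigr)_{1\le i,j\le n}.
\end{equation}

After substituting $w_{ij}=u_{ij}v_{ij}-x_{ij}y_{ij}$, both sides of
\eqref{prod} are polynomials in the remaining weights. We may therefore assume
that the $z_i$ are distinct. For $m\ge0$, put $h_l^{(m)}=h_l(pm+1)$, and let
$G_l^{(m)}$ be the column vector $(g_l(pm+r))_{1\le r\le p}$. Applying
\eqref{lin} in $p$ consecutive columns gives
\begin{equation}\label{block}
h_l^{(m+1)}=z_lh_l^{(m)}+\beta_lG_{l-1}^{(m)},\qquad
G_l^{(m)}=h_l^{(m)}\alpha_l+B_lG_{l-1}^{(m)},
\end{equation}
and these relations again determine a solution from its initial vector.

Fix $i$. Define numbers $\hat h_l$ and vectors $\hat G_l$ to be zero for $l<i$.
Put $\hat h_i=1$ and $\hat G_i=\alpha_i$, and for $l>i$ put
$$\hat h_l=\frac{\beta_l\hat G_{l-1}}{z_i-z_l},\qquad
\hat G_l=\hat h_l\alpha_l+B_l\hat G_{l-1}
=\frac{M_l(z_i)\hat G_{l-1}}{z_i-z_l}.$$
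Then $h_l^{(m)}=z_i^m\hat h_l$ and $G_l^{(m)}=z_i^m\hat G_l$ solve
\eqref{block}, with initial vector $e_i+\sum_{l>i}\hat h_le_l$. Writing
$\psi_i=M_n(z_i)\cdots M_{i+1}(z_i)\alpha_i$, we obtain
$$f_i(pm+r)+\sum_{l>i}\hat h_lf_l(pm+r)
=\frac{z_i^m\psi_i(r)}{\prod_{l>i}(z_i-z_l)}.$$
Replacing each $f_i$ in \eqref{det} by this combination is a unitriangular row
operation. After reversing the order of both rows and columns, we get
\begin{equation}\label{bialt}
Z(pm_1+r_1,\dots,pm_n+r_n)=
\frac{\det\bigl(z_i^{m_{n+1-j}}\psi_i(r_{n+1-j})\bigr)_{1\le i,j\le n}}
{\prod_{i<l}(z_i-z_l)}.
\end{equation}

Multiply by $t_{r_1}\cdots t_{r_n}$ and sum over $r_1,\dots,r_n$. By linearity
in each column, the $(i,j)$ entry becomes
$z_i^{\lambda_j+n-j}\,\mathbf t\psi_i$. We take the factor $\mathbf t\psi_i$
out of row $i$, and the remaining quotient is $s_\lambda(z_1,\dots,z_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
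(a) Take $p=2$ and $\mathbf t=(1,1)$, and put
$$\psi_{i,d}=M_{i+d}(z_i)\cdots M_{i+1}(z_i)\alpha_i,\qquad
\Lambda_i=\beta_i\psi_{i,q-1}.$$
Both depend only on $i$ modulo $q$. The matrix
$M_{i+q}(z_i)=M_i(z_i)$ equals $\alpha_i\beta_i$, so
$\psi_{i,q}=\Lambda_i\alpha_i$ and hence $\psi_{i,d+q}=\Lambda_i\psi_{i,d}$ for
all $d\ge0$. Theorem~\ref{main} says that
$H_n=\prod_{i=1}^n\mathbf t\psi_{i,n-i}$. Therefore
$$\frac{H_{n+q}}{H_n}=\Lambda_1\cdots\Lambda_n
\prod_{i=n+1}^{n+q}\mathbf t\psi_{i,n+q-i}.$$
The last product does not change when $n$ is replaced by $n+q$. Thus
$H_{n+2q}/H_{n+q}=\Lambda H_{n+q}/H_n$, and the formula follows by induction on
$m$.

(b) Subgroups of finitely generated abelian groups are finitely generated. So
$(H_n)$ consists of perfect powers if and only if all its terms are products of
integer powers of a fixed finite set of its terms. Each $H_n$ is a rational
function over $\mathbb Q$ of the $4pq$ parameters, and it is defined and
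positive when they are positive. If such multiplicative relations hold for
algebraically independent parameters, then they are identities, and they hold
for all positive parameters. It is therefore enough to find one
counterexample, and we give one of vertical period 1.

Let $P=\operatorname{lcm}(2,p)$ and $\theta=1+\sqrt P$. Put $\mu_j=1$ if
$j\equiv2$ or $3\pmod p$, and $\mu_j=\theta$ otherwise. Take
$x_{ij}=y_{ij}=w_{ij}=1$, $u_{ij}=\mu_j$ and $v_{ij}=2/\mu_j$. A matrix in
$\mathcal A(k)$ then has weight $2^{N_-(A)}\mu_{k_1}\cdots\mu_{k_n}$. By
\eqref{simple} for period 1,
$$Z(k)=2^{\binom n2}\mu_{k_1}\cdots\mu_{k_n}
\prod_{i<j}\frac{k_j-k_i}{j-i}.$$
Writing the Vandermonde product as a determinant and summing over $k$, we find
\begin{equation}\label{hn}
H_n=\frac{2^{\binom n2}}{1!\,2!\cdots(n-1)!}\,
\det\Bigl(\mu_{2i-1}(2i-1)^{j-1}+\mu_{2i}(2i)^{j-1}\Bigr)_{1\le i,j\le n}.
\end{equation}

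Let $\ell\equiv1\pmod P$ be a prime and let $n=\ell-1$. Let $\mathfrak p$ be a
prime ideal above $\ell$ in the ring of integers of $\mathbb Q(\theta)$, with
residue field $\mathbb F$. We show that the determinant in \eqref{hn} vanishes
in $\mathbb F$.

Put $R_i=\theta$ if $i\equiv1\pmod{P/2}$, and $R_i=1$ otherwise. Since $p\ge3$,
the ratio $\mu_{2i-1}/\mu_{2i}$ is $\theta$ for $i\equiv1$, it is $1/\theta$
for $i\equiv2\pmod{P/2}$, and it is 1 in all other cases. In other words,
\begin{equation}\label{ratio}
\mu_{2i-1}R_{i-1}=\mu_{2i}R_i.
\end{equation}
Define a function $F:\mathbb Z/\ell\mathbb Z\to\mathbb F$ by
$$F(2i)=R_i^2\quad(0\le i\le n/2),\qquad
F(2i-1)=-R_{i-1}R_i\quad(1\le i\le n/2).$$
We claim that
\begin{equation}\label{kernel}
\mu_{2i-1}F(2i-1)+\mu_{2i}F(2i)=0\qquad(1\le i\le n).
\end{equation}
For $i\le n/2$ this is \eqref{ratio} multiplied by $-R_i$. If such an $i$ is
replaced by $i+n/2$, then the coefficients stay the same, because $p$ divides
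$n$, and the arguments of $F$ become $2i-2$ and $2i-1$ modulo $\ell$. The
equation is then \eqref{ratio} multiplied by $R_{i-1}$. This proves
\eqref{kernel}.

Moreover, $R_0=R_{n/2}=1$, and so
$$\sum_{k=0}^{n}F(k)=1+\frac12\sum_{i=1}^{n/2}(R_i-R_{i-1})^2
=1+\frac nP(\theta-1)^2=\ell=0$$
in $\mathbb F$. It follows that the polynomial
$\sum_kF(k)\bigl(1-(X-k)^{\ell-1}\bigr)$, which interpolates $F$, has degree at
most $\ell-2=n-1$. It is not zero, since $F(0)=1$. By \eqref{kernel}, its
coefficient vector lies in the kernel of the matrix in \eqref{hn} over
$\mathbb F$.

The denominator in \eqref{hn} is prime to $\ell$. Hence the positive number
$H_{\ell-1}$ has positive valuation at $\mathfrak p$. By Dirichlet's theorem
there are infinitely many such $\ell$. On the other hand, finitely many terms
$H_n$ have non--zero valuation at only finitely many prime ideals. So $(H_n)$
does not consist of perfect powers.
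\end{proof}

\begin{proof}[Proof of Theorem~\ref{oper}]
Here $x_{ij}=y_{ij}=w_{ij}=1$ and $v_{ij}=2/u_{ij}$, where $u_{ij}=1$ in even
and $u_{ij}=\rho$ in odd positions. By \eqref{lin}, $u_{ij}h_i(j)$ equals
$g_i(j)-g_{i-1}(j)$, and $u_{ij}h_i(j+1)$ equals $g_i(j)+g_{i-1}(j)$.
Eliminating $h_i$ gives
\begin{equation}\label{rec}
\frac{g_i(j+1)-g_{i-1}(j+1)}{u_{i,j+1}}=\frac{g_i(j)+g_{i-1}(j)}{u_{ij}}.
\end{equation}

The series $\varphi$ is even, it has constant term $\rho$, and it satisfies
$$(\varphi-\varphi^{-1})\cosh\xi=\rho-\rho^{-1}.$$
Put $E=e^\xi$ and $\sigma=\rho+\rho^{-1}$. Expanding the left--hand side shows
that
\begin{multline*}
(E\varphi-\rho)(1+\rho E\varphi)-(\rho E-\varphi)(E+\rho\varphi)\\
=\rho(E^2+1)(\varphi^2-1)-2(\rho^2-1)E\varphi=0.
\end{multline*}
We can therefore define a power series $\omega$ by either of the expressions
$$\omega=\frac{E\varphi-\rho}{E+\rho\varphi}
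=\frac{\rho E-\varphi}{1+\rho E\varphi}.$$
It satisfies $\omega=\xi/\sigma+O(\xi^2)$ and
\begin{equation}\label{two}
E(\varphi-\omega)/\rho=1+\varphi\omega,\qquad
E(1-\varphi\omega)=(\varphi+\omega)/\rho.
\end{equation}

Let $\xi$ act on polynomials in one variable by differentiation, so that $E$ is
the shift by 1. For a polynomial $Q$, define a function $Q^{[i]}$ on the
integers by
$$Q^{[i]}(j)=\begin{cases}Q(j)&\text{if $i+j$ is even,}\\
(\varphi Q)(j)&\text{if $i+j$ is odd.}\end{cases}$$
In particular, $1^{[i]}(j)=u_{ij}$. For every $Q$, the pair $g_i=Q^{[i]}$,
$g_{i-1}=(\omega Q)^{[i-1]}$ satisfies \eqref{rec}. Indeed, for even and odd
$i+j$, equation \eqref{rec} is the first and the second identity of
\eqref{two}, respectively, applied to $Q$ and evaluated at $j$.

Consider the solution of \eqref{lin} with initial vector $e_s$. We claim that
for $i\ge s$ we have $g_i=Q^{[i]}$, where $Q$ is a polynomial of degree $i-s$
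with leading coefficient $\sigma^{i-s}/(i-s)!$. For $i=s$ this holds because
$g_s(j)=u_{sj}$. Suppose that $g_{i-1}=\tilde Q^{[i-1]}$ has the claimed form.
Since $\omega=\xi/\sigma+O(\xi^2)$, there is a polynomial $Q$ with
$\omega Q=\tilde Q$, and it has the claimed degree and leading coefficient.
Both $g_i$ and $Q^{[i]}$ satisfy \eqref{rec} with the same $g_{i-1}$. Hence
$(g_i(j)-Q^{[i]}(j))/u_{ij}$ is a constant $\gamma$, and
$g_i=(Q+\gamma)^{[i]}$. This proves the claim.

Thus $f_{n+1-i}=Q_i^{[n]}$, where $Q_i$ has degree $i-1$ and leading
coefficient $\sigma^{i-1}/(i-1)!$. Consequently,
$$\det\bigl(Q_i(X_j)\bigr)_{1\le i,j\le n}
=\sigma^{\binom n2}\prod_{1\le i<j\le n}\frac{X_j-X_i}{j-i}.$$
The variable $X_j$ occurs only in column $j$. Applying
$\varphi(\partial/\partial X_j)$ for all $j$ with $n+k_j$ odd and then setting
$X=k$ therefore turns the left--hand side into the determinant \eqref{det}.
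\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $n\ge2$, and assume inductively that \eqref{ff} holds in the rows above row
$n$. In row 1 this can be arranged by changing the unused weights $w_{1j}$. Fix
$1\le r\le p$. We must show that
$$\delta=w_{nr}+x_{nr}y_{nr}-u_{nr}v_{nr}$$
vanishes.

Write $h(j)$ for the column vector $(h_1(j),\dots,h_n(j))$. With $g_0=0$, the
relations \eqref{lin} give $h(j+1)=C_jh(j)$ and $g_n(j)=L_jh(j)$ for a matrix
$C_j$ and a row vector $L_j$ which do not involve the weights $w_{ij}$. The
matrix $C_j$ is lower triangular with diagonal entries $x_{ij}$. In particular,
it is invertible, and so is $T=C_{r+p}\cdots C_{r+1}$.

Put $k_j=p(j-1)+r$ for $j\le n-1$, and let $\kappa=k_{n-1}$. For $d\ge1$, the
hypothesis says that
$$Z(k_1,\dots,k_{n-1},\kappa+pd)=K\,s_{(d-1)}(z_1,\dots,z_n)$$
with a constant $K$. In the configurations counted here, exactly one horizontal
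edge directly to the right of column $\kappa$ is occupied. Let $\eta(i)$ be the
total weight of the admissible fillings of the first $\kappa$ columns for which
this edge lies in row $i$. No full crossing occurs in the later columns, so
Lemma~\ref{lgv} applies to them and gives
$$Z(k_1,\dots,k_{n-1},\kappa+pd)=L_rC_{r+p-1}\cdots C_{r+1}T^{d-1}\eta
=L_rC_r^{-1}T^d\eta.$$
Hence the rational functions $L_rC_r^{-1}(1-\zeta T)^{-1}\eta$ and
$K\zeta/\prod_{i=1}^n(1-z_i\zeta)$ have the same coefficient of $\zeta^d$ for
all $d\ge1$. Both vanish at $\zeta=\infty$, so they are equal. Setting
$\zeta=0$, we obtain
\begin{equation}\label{zero}
L_rC_r^{-1}\eta=0.
\end{equation}

Directly to the left of column $\kappa$, the horizontal edges in exactly two
rows $s<s'$ are occupied. Let $\gamma_{ss'}\ge0$ be the total weight of the
corresponding fillings of the first $\kappa-1$ columns. We have
$\gamma_{n-1,n}>0$, as is shown by the filling whose only non--zero entries are
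1's in the positions $(j,k_j)$, $j\le n-2$.

Column $\kappa$ uses the weight $w_{nr}$ only if $s'=n$ and its only non--zero
entry is a 1 in row $s$. The occupied edge on its right then lies in row $n$.
We apply Lemma~\ref{lgv} to this single column, with $w_{nr}-\delta$ in place
of $w_{nr}$, and add the missing terms. This gives
$$\eta=\sum_{s<s'}\gamma_{ss'}\bigl((L_re_{s'})C_re_s-(L_re_s)C_re_{s'}\bigr)
+\delta\,\Gamma e_n,$$
where
$$\Gamma=\sum_{s<n}\gamma_{sn}\,u_{sr}\,y_{s+1,r}\cdots y_{n-1,r}>0.$$
Every term of the first sum is annihilated by $L_rC_r^{-1}$. Since
$C_re_n=x_{nr}e_n$ and $L_re_n=u_{nr}$, equation \eqref{zero} becomes
$\delta\,\Gamma u_{nr}/x_{nr}=0$. Thus $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binom}]
If $ac=bd=2$, the assertion follows from \eqref{simple}. If $(a,c)=(b,d)$, the
weight is $a^n(ac)^{N_-(A)}t^{\#\{i:\,k_i=2i\}}$, and the assertion is the
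theorem of Kuperberg quoted above.

For the converse, let $u_{n1},u_{n2}\in\{a,b\}$ be the weights of a 1 in the
odd and even columns of row $n$. We first show that $u_{n1}+tu_{n2}$ divides
$H_n(t)$. Fix the first $n-1$ rows of a halved matrix. In these rows only $n-1$
columns have sum 1, so there is a first pair of columns $2i-1,2i$ which both
have sum 0. In this pair, row $n$ reads $(1,0)$ or $(0,1)$. Exchanging the two
possibilities pairs off the matrices, and the weights in each pair have ratio
$u_{n1}:tu_{n2}$.

So if $H_n(t)$ is the $n$th power of a linear polynomial, it is a multiple of
$(u_{n1}+tu_{n2})^n$, and therefore
\begin{equation}\label{ends}
Z(1,3,\dots,2n-1)/u_{n1}^n=Z(2,4,\dots,2n)/u_{n2}^n.
\end{equation}
Put $\rho=b/a$, $C=bc$ and $D=ad$. We have $Z(1,3)=2ab+b^3c$ and
$Z(2,4)=2ab+a^3d$. Thus \eqref{ends} for $n=2$ says that
$2\rho^{-1}+C=2\rho+D$. Call this number $\gamma$, and put
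$$\varepsilon=C-2\rho=D-2\rho^{-1}.$$

To compute $Z(1,3,5)$, we sort the matrices by the two columns $l_1<l_2$ in
which the first two rows have sum 1.
$$\begin{array}{c|c|c}
(l_1,l_2)&Z(l_1,l_2)&\text{weight of row 3}\\\hline
(1,3),\ (3,5)&2ab+b^3c&a\\
(1,5)&2ab+2b^3c+ab^2d&a\\
(2,3),\ (3,4)&a^2+b^2&a^2d\\
(1,4),\ (2,5)&a^2+b^2+ab(ad+bc)&a^2d\\
(2,4)&2ab+a^3d&a^3d^2
\end{array}$$
Adding up and substituting $C=D+2\rho-2\rho^{-1}$, we get
\begin{align*}
Z(1,3,5)/a^3&=6\rho+4\rho^2C+5\rho^2D+4D+4\rho D^2+2\rho CD+D^3\\
&=(D+2\rho)^3+\rho^2D-2\rho=\gamma^3+\rho^2\varepsilon.
\end{align*}
Shifting all columns by one interchanges $a$ with $b$ and $c$ with $d$. This
fixes $\gamma$ and $\varepsilon$, so
$Z(2,4,6)/b^3=\gamma^3+\rho^{-2}\varepsilon$. By \eqref{ends} for $n=3$, we
have $\varepsilon=0$ or $\rho=1$. In the first case $ac=bd=2$. In the second
case $a=b$ and $C=D$, whence $c=d$.
\end{proof}

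\end{document}
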